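\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dAB}{d_A^{\mathrm{Bott}}}

\begin{document}

\title[Derived Poisson algebras of Lie pairs via PBW]{Derived Poisson algebras associated with Lie pairs via the Poincar\'e--Birkhoff--Witt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

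\begin{abstract}
Bandiera, Chen, Sti\'enon and Xu proved that, for every Lie pair $(L,A)$, the dg algebra $\tot\Omega_A^\bullet(\Lambda^\bullet(L/A))$ carries a degree $(+1)$ derived Poisson algebra structure, canonical up to an isomorphism whose first Taylor coefficient is the identity. We give a short proof of this theorem. The Lie pair determines a dg coalgebra without any choice, and each splitting identifies it with a symmetric coalgebra. The required isomorphisms are the transition maps between these identifications, and their compatibility with the wedge product follows from the Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be $\mathbb R$ or $\mathbb C$. A \emph{Lie pair} $(L,A)$ consists of a Lie $\KK$-algebroid $L$ over a smooth manifold $M$ and a Lie subalgebroid $A$ over the same base. Foliations, complex manifolds and Lie algebra actions all give examples. Write $B=L/A$, and let $\pr_B\colon L\to B$ be the projection. The Bott connection $\nabla_a(\pr_B l)=\pr_B[a,l]$ makes $B$, and hence $\Lambda^\bullet B$, an $A$-module. We consider the graded commutative algebra
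\[ \tot\Omega_A^\bullet(\Lambda^\bullet B)=\bigoplus_{k,l}\Gamma(\Lambda^kA^\vee\otimes\Lambda^lB), \]
in which the summand $(k,l)$ has degree $k-l$, with its Chevalley--Eilenberg differential $\dAB$. When $L=T_M$ and $A=0$, this is the algebra of polyvector fields on $M$. For a general Lie pair, the role of the Schouten bracket is played by a sequence of $L_\infty$ brackets, each of which is a derivation in every argument. Such a structure is called a degree $(+1)$ derived Poisson algebra.

Our purpose is to give a short proof of the main theorem of Bandiera, Chen, Sti\'enon and Xu.

\begin{theorem}[{\cite[Theorem 1.1]{BCSX}}]\label{thm:main}
Let $(L,A)$ be a Lie pair.
\begin{enumerate}
\item Every splitting $j\colon B\to L$ of $\pr_B$ determines a degree $(+1)$ derived Poisson algebra structure $Q_j$ on $\tot\Omega_A^\bullet(\Lambda^\bullet B)$, whose multiplication is the wedge product and whose unary bracket is $\dAB$.
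\item For any two splittings $j$ and $j'$, there is an isomorphism $F_{j',j}$ of degree $(+1)$ derived Poisson algebras from $Q_j$ to $Q_{j'}$ whose first Taylor coefficient is the identity.
\end{enumerate}
Moreover, these isomorphisms satisfy $F_{j'',j'}\circ F_{j',j}=F_{j'',j}$.
\end{theorem}

Splittings always exist, and $Q_j$ is exactly the structure constructed in \cite{BCSX} (Proposition~\ref{prop:brackets}). As in that paper, uniqueness means independence of the choices made; see Remark~\ref{rem:unique}. Passing to cohomology gives the following.

\begin{theorem}[{\cite[Theorem 1.2]{BCSX}}]\label{thm:coh}
The cohomology of $\big(\tot\Omega_A^\bullet(\Lambda^\bullet B),\dAB\big)$ is a Gerstenhaber algebra whose structure depends only on $(L,A)$.
\end{theorem}

In \cite{BCSX}, the brackets are constructed in three ways: from an $L_\infty$ algebroid, found for foliations by Vitagliano \cite{Vit}; by homotopy transfer from a Fedosov dg Lie algebroid (see also \cite{BSX}); and from the Dirac structure $A\oplus A^\perp\subset L\oplus L^\vee$. Uniqueness is deduced from the third construction in two steps. First, a result of \v Severa, quoted from a private communication, says that the exponential of a certain coderivation intertwines the two $L_\infty$ structures. Second, an induction involving a differential equation shows that this exponential respects the product \cite[Proposition 2.8]{BCSX}. The first step has been proved by Gualtieri, Matviichuk and Scott \cite{GMS} for exact Courant algebroids, using spinors. It has been proved in general by Geudens, Tortorella and Zambon \cite{GTZ}, using the flows of Cattaneo and Sch\"atz \cite{CS}. Exponentials are also the tool used in recent work on related questions \cite{AM,GT}.

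The proof below needs neither step, and it does not use $L_\infty$ algebroids, Courant algebroids or homotopy transfer. Beyond the Cartan calculus, it relies only on the Poincar\'e--Birkhoff--Witt (PBW) theorem. It goes through the following algebraic statement.

\begin{theorem}\label{thm:alg}
Let $P$ be a graded Poisson algebra with bracket of degree $0$. Let $\pi\colon P\to R$ be a morphism of graded commutative algebras whose kernel $J$ satisfies $\{J,J\}\subset J$, and let $H\in J$ be an element of degree $1$ with $\{H,H\}=0$. Call an algebra morphism $s\colon R\to P$ an \emph{abelian section} if $\pi s=\id$ and $\{s(R),s(R)\}=0$.
\begin{enumerate}
\item For every abelian section $s$, the brackets
\begin{equation}\label{eq:derived}
q_n(x_1,\dots,x_n)=\pi\{\cdots\{\{H,sx_1\},sx_2\},\dots,sx_n\},\qquad n\geq1,
\end{equation}
define a degree $(+1)$ derived Poisson algebra structure $Q_s$ on $R$.
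\item For abelian sections $s,t$, there are isomorphisms of derived Poisson algebras $F_{t,s}\colon(R,Q_s)\to(R,Q_t)$ with the identity as first Taylor coefficient. They satisfy $F_{t',t}\circ F_{t,s}=F_{t',s}$.
\end{enumerate}
\end{theorem}

Let us outline the argument. The coalgebra $C=U(P)/U(P)J$ and the action of $H$ on it involve no choice. An abelian section gives a PBW isomorphism $\Phi_s\colon S(R)\to C$, and we put $F_{t,s}=\Phi_t^{-1}\Phi_s$. This map intertwines the $L_\infty$ structures by construction, and Lemma~\ref{lem:key} shows that it respects the product. For a Lie pair, $P$ is the algebra of symmetric polyvector fields on $L[1]$, and $H$ is the Chevalley--Eilenberg differential of $L$. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:pair} deduces Theorems~\ref{thm:main} and~\ref{thm:coh}.

Several ingredients are due to others. Formula \eqref{eq:derived} is Voronov's higher derived bracket \cite{Vor}, and its Leibniz rule is well known \cite{Vor,CF}. Obtaining these brackets from the module $U(\mathfrak g)/U(\mathfrak g)\mathfrak h$ is Bordemann's idea \cite{Bor}, and the purely $L_\infty$ part of our argument is his method. For independence of the complement at the $L_\infty$ level, see also \cite{CS,Ban}. Similar uses of PBW maps appear in \cite{LSX}. The compatibility of a morphism with products is an algebraic counterpart of Voronov's observation that the derivative of a nonlinear pullback is an algebra morphism \cite{Vor2}. What we add is that the PBW transition maps have this compatibility automatically, and that Lie pairs fit the framework directly.

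\subsection*{Notations}
Graded means $\mathbb Z$-graded, and elements appearing in signs are homogeneous. Algebras are unital, and their morphisms are unital of degree $0$. For a graded $\KK$-vector space $V$, the symmetric coalgebra $S(V)=\bigoplus_{n\geq0}S^n(V)$ has product $\odot$, unit $\one$, unshuffle coproduct $\Delta X=\sum X_{(1)}\otimes X_{(2)}$ and counit $\varepsilon$. The projection onto $S^1(V)$ is denoted by $p\colon S(V)\to V$. The \emph{Taylor coefficients} of a map $G\colon S(V)\to S(V)$ are the restrictions of $pG$ to the subspaces $S^n(V)$.

\section{Derived Poisson algebras}\label{sec:alg}

\subsection{Derived Poisson algebras and their morphisms}

Let $R$ be a graded commutative algebra. We form $S(R)$ over $\KK$, from the underlying vector space of $R$. The space $\Hom(S(R),R)$ is an algebra under convolution:
\[ (\alpha\star\beta)(X)=\sum(-1)^{|\beta||X_{(1)}|}\,\alpha(X_{(1)})\,\beta(X_{(2)}). \]
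For $x\in R$, put $(\partial_x\alpha)(X)=\alpha(x\odot X)$. Since $\Delta(x\odot X)=(x\otimes\one+\one\otimes x)\odot\Delta X$, we have
\begin{equation}\label{eq:conv}
\partial_x(\alpha\star\beta)=\alpha\star\partial_x\beta+(-1)^{|\beta||x|}\,\partial_x\alpha\star\beta .
\end{equation}

\begin{definition}
A \emph{degree $(+1)$ derived Poisson algebra} structure on $R$ is a degree $1$ coderivation $Q$ of $S(R)$ with $Q(\one)=0$ and $Q^2=0$, whose Taylor coefficients $q_n$ satisfy the Leibniz rule: each map $y\mapsto q_n(x_1,\dots,x_{n-1},y)$ is a derivation of $R$ of degree $1+|x_1|+\dots+|x_{n-1}|$.
\end{definition}

\begin{definition}
A \emph{morphism} $(R,Q)\to(R,Q')$ is a degree $0$ coalgebra morphism $F\colon S(R)\to S(R)$ with $F(\one)=\one$ and $FQ=Q'F$, such that $f=pF$ satisfies
\begin{equation}\label{eq:morphism}
\partial_{yz}f=\partial_yf\star\partial_zf,\qquad\forall y,z\in R.
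\end{equation}
\end{definition}

After restriction to the reduced coalgebra $\ker\varepsilon$, these are the case $k=1$ of \cite[Definitions 2.1 and 2.5]{BCSX}, with the product condition written in the convolution form of \cite[Remark 2.6]{BCSX}. The corresponding skew-symmetric brackets are
\begin{equation}\label{eq:decalage}
\lambda_n(x_1,\dots,x_n)=(-1)^{\sum_i(n-i)(|x_i|+1)}\,q_n(x_1,\dots,x_n).
\end{equation}

\subsection{The coalgebra of a coisotropic ideal}

Let $P$, $\pi$ and $J$ be as in Theorem~\ref{thm:alg}. Thus $P$ is both a graded commutative algebra and a graded Lie algebra, each $\{w,-\}$ is a derivation of degree $|w|$, and, equivalently,
\begin{equation}\label{eq:leibniz}
\{uv,w\}=u\{v,w\}+(-1)^{|v||w|}\{u,w\}v .
\end{equation}

Let $U$ be the universal enveloping algebra of the graded Lie algebra $P$; the commutative product of $P$ plays no part in its definition. The elements of $P$ are primitive in $U$, so the left ideal $UJ$ is a coideal. Therefore
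\[ C=U/UJ \]
is a coalgebra, on which $P$ acts by coderivations through left multiplication. We write $u\cdot c$ for this action and $e\in C$ for the class of the unit of $U$. Note that $J\cdot e=0$.

We use the PBW theorem in the following form \cite[Theorem 21.1]{FHT}. \emph{Given a totally ordered homogeneous basis of a graded Lie algebra over $\KK$, the ordered monomials in which no odd basis element is repeated form a basis of its enveloping algebra.}

\begin{lemma}\label{lem:pbw}
For every abelian section $s$, the map
\[ \Phi_s\colon S(R)\to C,\qquad x_1\odot\dots\odot x_n\mapsto sx_1\cdot(sx_2\cdot(\cdots(sx_n\cdot e))), \]
with $\Phi_s(\one)=e$, is an isomorphism of coalgebras.
\end{lemma}

\begin{proof}
Since $s(R)$ is an abelian Lie subalgebra, $s$ extends to a bialgebra morphism $S(R)\to U$. Its composite with $U\to C$ is $\Phi_s$, which is therefore a coalgebra morphism. We have $P=s(R)\oplus J$, and both summands are Lie subalgebras. Apply the PBW theorem to a basis of $s(R)$ followed by a basis of $J$. It shows that multiplication $S(R)\otimes U(J)\to U$ is bijective. This bijection maps $S(R)\otimes U(J)J$ onto $UJ$, and $U(J)/U(J)J=\KK$. Hence $\Phi_s$ is bijective.
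\end{proof}

We transport the action of $P$ along $\Phi_s$. For $u\in P$, set
\[ D_s(u)=\Phi_s^{-1}\circ(u\cdot{-})\circ\Phi_s,\qquad T_s(u)=p\circ D_s(u)\in\Hom(S(R),R). \]
Then $D_s$ is a morphism of graded Lie algebras from $P$ to the coderivations of $S(R)$. Moreover,
\begin{equation}\label{eq:basic}
D_s(sx)X=x\odot X,\qquad D_s(u)\one=\pi(u).
\end{equation}
The first identity is the definition of $\Phi_s$, and the second holds because $u-s\pi(u)\in J$ annihilates $e$.

\begin{lemma}\label{lem:key}
For all $u,v\in P$ and $x_1,\dots,x_n\in R$,
\begin{gather}
T_s(u)(x_1\odot\dots\odot x_n)=\pi\{\cdots\{u,sx_1\},\dots,sx_n\},\label{eq:taylor}\\
T_s(uv)=T_s(u)\star T_s(v).\label{eq:mult}
\end{gather}
\end{lemma}

\begin{proof}
We drop the subscript $s$. By \eqref{eq:basic},
\[ D(u)(x\odot X)=D(u)D(sx)X=D(\{u,sx\})X+(-1)^{|u||x|}\,x\odot D(u)X. \]
A coderivation takes values in $\ker\varepsilon$, so the last term lies in $S^{\geq2}(R)$ and is killed by $p$. Thus
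\begin{equation}\label{eq:rec}
\partial_xT(u)=T(\{u,sx\}).
\end{equation}
Together with $T(u)(\one)=\pi(u)$, this gives \eqref{eq:taylor}.

We prove \eqref{eq:mult} on $S^n(R)$, for all $u$ and $v$, by induction on $n$. For $n=0$ it reads $\pi(uv)=\pi(u)\pi(v)$. Suppose it holds on $S^n(R)$. Then, on $S^n(R)$,
\begin{align*}
\partial_xT(uv)&=T(u\{v,sx\})+(-1)^{|v||x|}\,T(\{u,sx\}v)&&\text{by \eqref{eq:rec} and \eqref{eq:leibniz}}\\
&=T(u)\star\partial_xT(v)+(-1)^{|v||x|}\,\partial_xT(u)\star T(v)&&\text{by induction and \eqref{eq:rec}}\\
&=\partial_x\big(T(u)\star T(v)\big)&&\text{by \eqref{eq:conv}.}
\end{align*}
As $x$ is arbitrary, \eqref{eq:mult} holds on $S^{n+1}(R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

(1) Put $Q_s=D_s(H)$. This is a coderivation of degree $1$ with
\[ Q_s(\one)=\pi(H)=0,\qquad Q_s^2=\tfrac12D_s(\{H,H\})=0. \]
By \eqref{eq:taylor}, its Taylor coefficients are the brackets \eqref{eq:derived}. In particular, $q_n(x_1,\dots,x_{n-1},y)=\pi\{w,sy\}$, where $w=\{\cdots\{H,sx_1\},\dots,sx_{n-1}\}$. This is a derivation of degree $|w|$ in $y$, because $\{w,-\}$ is one and $s,\pi$ are algebra morphisms with $\pi s=\id$.

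(2) Put $F=F_{t,s}=\Phi_t^{-1}\Phi_s$ and $f=pF$. Then $F$ is a coalgebra automorphism fixing $\one$, and the composition rule is clear. By the definition of $D_s$ and $D_t$,
\[ FD_s(u)=D_t(u)F,\qquad\forall u\in P. \]
Taking $u=H$ gives $FQ_s=Q_tF$. Taking $u=sy$ and applying $p$ gives, by \eqref{eq:basic},
\begin{equation}\label{eq:transition}
\partial_yf=T_t(sy)\circ F.
\end{equation}
Evaluating at $\one$, we find $f(y)=\pi(sy)=y$, so the first Taylor coefficient is the identity.

The right-hand side of \eqref{eq:transition} is obtained from $y$ by applying three multiplicative maps. The first is $s$. The second is $T_t$, which is multiplicative by \eqref{eq:mult}. The third is precomposition with $F$, which respects $\star$ because $F$ is a coalgebra morphism. Hence \eqref{eq:morphism} holds, and $F$ is a morphism of derived Poisson algebras. The same argument applies to its inverse $F_{s,t}$. \qed

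\section{The derived Poisson algebra of a Lie pair}\label{sec:pair}

\subsection{The Poisson algebra and its abelian sections}

Fix a Lie pair $(L,A)$ and put $R=\tot\Omega_A^\bullet(\Lambda^\bullet B)$. Let $(\Omega_L,d_L)$ and $(\Omega_A,d_A)$ be the Chevalley--Eilenberg algebras of $L$ and $A$, and let $r\colon\Omega_L\to\Omega_A$ be the restriction. Its kernel $I$ is the ideal generated by $\Gamma(B^\vee)$, where $B^\vee=A^\perp\subset L^\vee$. Since $A$ is a subalgebroid, $rd_L=d_Ar$.

Let $\XX$ be the graded $\Omega_L$-module of derivations of $\Omega_L$. It contains $d_L$, and for each $l\in\Gamma(L)$ it contains the contraction $\iota_l$, of degree $-1$, and the Lie derivative $\Lie_l$. These satisfy the Cartan relations
\begin{equation}\label{eq:cartan}
[d_L,d_L]=0,\qquad[d_L,\iota_l]=\Lie_l,\qquad[\Lie_l,\iota_{l'}]=\iota_{[l,l']},\qquad[\iota_l,\iota_{l'}]=0.
\end{equation}
The graded symmetric algebra
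\[ P=S_{\Omega_L}(\XX) \]
carries the usual Poisson bracket of degree $0$, determined by
\[ \{\omega,\omega'\}=0,\qquad\{X,\omega\}=X(\omega),\qquad\{X,Y\}=[X,Y] \]
for $\omega,\omega'\in\Omega_L$ and $X,Y\in\XX$.\footnote{This is the canonical bracket of fiberwise polynomial functions on the cotangent bundle of $L[1]$. To construct it algebraically, extend the Lie bracket of $\XX\ltimes\Omega_L$ to its symmetric algebra over $\KK$ by the Leibniz rule. The relations $\one=1$ and $\omega\odot u=\omega u$ defining $P$ generate a Poisson ideal, because $[v,1]=0$ and $[v,\omega u]=[v,\omega]u+(-1)^{|v||\omega|}\omega[v,u]$ for $u,v\in\XX\ltimes\Omega_L$.}

For $X\in\XX$, the map $\Gamma(B^\vee)\to\Omega_A$, $\eta\mapsto r(X\eta)$, is linear over functions on $M$, since $r(\eta)=0$. It is therefore an element $\pi(X)$ of $\Omega_A^\bullet(B)\subset R$, where $\omega\otimes b$ corresponds to the map $\eta\mapsto\eta(b)\,\omega$. We have $|\pi(X)|=|X|$ and $\pi(\omega X)=r(\omega)\pi(X)$. So $r$ and $X\mapsto\pi(X)$ extend to an algebra morphism
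\[ \pi\colon P\to R. \]
By construction, $\pi(\iota_l)=\pr_B l$, and the kernel of $\pi|_{\XX}$ is
\[ \XX_I=\{X\in\XX: X(I)\subset I\}. \]

So far no choice has been made. Now let $j\colon B\to L$ be a splitting, and let $\pr_A\colon L\to A$ be the projection along $j(B)$. Define an algebra morphism $s_j\colon R\to P$ by
\[ s_j(\omega\otimes b_1\wedge\dots\wedge b_m)=(\pr_A^*\omega)\,\iota_{jb_1}\cdots\iota_{jb_m}, \]
where the product on the right is that of $P$.

\begin{lemma}\label{lem:data}
The data $(P,\pi,H=d_L)$ satisfy the hypotheses of Theorem~\ref{thm:alg}, and every $s_j$ is an abelian section.
\end{lemma}

\begin{proof}
The algebra $R$ is generated by $\Omega_A$ and $\Gamma(B)$, and $\pi s_j=\id$ on these generators. Their images under $s_j$ Poisson commute, since $[\iota_{jb},\iota_{jb'}]=0$ and $\iota_{jb}\pr_A^*\omega=0$. Hence $s_j$ is an abelian section.

Let $J=\ker\pi$, and let $J_0\subset J$ be the ideal of $P$ generated by $I$ and $\XX_I$. The difference $u-s_j\pi(u)$ lies in $I$ for $u\in\Omega_L$, and in $\XX_I$ for $u\in\XX$. These elements $u$ generate $P$, so $u\equiv s_j\pi(u)$ modulo $J_0$ for every $u\in P$. Thus $J=J_0$. On generators,
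\[ \{I,I\}=0,\qquad\{\XX_I,I\}\subset I,\qquad\{\XX_I,\XX_I\}\subset\XX_I, \]
so $\{J,J\}\subset J$ by the Leibniz rule. Finally, $rd_L=d_Ar$ gives $d_L\in\XX_I\subset J$, and $\{d_L,d_L\}=0$ by \eqref{eq:cartan}.
\end{proof}

\subsection{The brackets and proof of the main theorems}

Theorem~\ref{thm:alg} now provides a derived Poisson structure $Q_j=Q_{s_j}$ on $R$. Its brackets are computed from the Cartan relations, as for the classical derived bracket \cite{KS}.

\begin{proposition}\label{prop:brackets}
The unary bracket of $Q_j$ is $\dAB$. For $u,v\in\Gamma(B)$ and $\omega\in\Omega_A$,
\[ q_2(u,v)=\pr_B[ju,jv],\qquad q_2(u,\omega)=r(\Lie_{ju}\pr_A^*\omega),\qquad q_3(u,v,\omega)=\iota_{\pr_A[ju,jv]}\,\omega. \]
Up to permutation of the arguments, all other brackets of two or more elements of $\Gamma(B)\cup\Omega_A$ vanish. In particular, $q_n=0$ for $n\geq4$.
\end{proposition}

\begin{proof}
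Both $q_1$ and $\dAB$ are derivations, so it suffices to compare them on generators. We have $q_1(\omega)=r(d_L\pr_A^*\omega)=d_A\omega$ and $q_1(u)=\pi(\Lie_{ju})$. For $\eta\in\Gamma(B^\vee)$ and $a\in\Gamma(A)$, the identity $\eta(a)=0$ gives
\[ (\Lie_{ju}\eta)(a)=-\eta([ju,a])=\eta(\nabla_au). \]
Hence $q_1(u)=\dAB u$.

For the higher brackets, we use graded symmetry to put the sections of $B$ first. By \eqref{eq:cartan}, bracketing $d_L$ successively with $\iota_{ju}$, $\iota_{jv}$ and a third contraction gives $\Lie_{ju}$, $\iota_{[ju,jv]}$ and $0$. Bracketing a derivation with a form evaluates it on that form, and bracketing with a second form gives $0$. Applying $\pi$ yields the stated values. A multiderivation that vanishes on generators is zero, so $q_n=0$ for $n\geq4$.
\end{proof}

The sign \eqref{eq:decalage} equals $+1$ in the three displayed formulas, because sections of $B$ have degree $-1$. These formulas are thus the generating relations of \cite[Proposition 4.3]{BCSX}, and $Q_j$ is the structure defined there.

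\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:data}, Theorem~\ref{thm:alg} applies to the sections $s_j$. It gives the structures $Q_j$ and the isomorphisms $F_{j',j}=F_{s_{j'},s_j}$, with all the stated properties except the value of the unary bracket. That value is given by Proposition~\ref{prop:brackets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
The equation $pQ_j^2=0$ on $S^2(R)$ says that $\lambda_2$ descends to cohomology, and on $S^3(R)$ it gives the Jacobi identity there. With the Leibniz rule, this makes the cohomology a Gerstenhaber algebra. Let $q_2$ and $q_2'$ be the binary brackets for two splittings, and let $f_2$ be the second Taylor coefficient of $F_{j',j}$. On $S^2(R)$, the equation $pF_{j',j}Q_j=pQ_{j'}F_{j',j}$ reads
\begin{equation}\label{eq:arity2}
q_2(x,y)-q_2'(x,y)=q_1f_2(x,y)-f_2(q_1x,y)-(-1)^{|x|}f_2(x,q_1y).
\end{equation}
So the two brackets agree in cohomology.
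\end{proof}

\begin{remark}
Equation \eqref{eq:transition} computes the Taylor coefficients of $F_{j',j}$ recursively. For instance, $f_2(y,x)=\pi\{s_jy,s_{j'}x\}$. In particular, $f_2(\theta,b)=\theta(j'b-jb)$ for $\theta\in\Gamma(A^\vee)$ and $b\in\Gamma(B)$.
\end{remark}

\begin{remark}\label{rem:unique}
The uniqueness in \cite[Theorem 1.1]{BCSX} cannot refer to all derived Poisson structures with the given product and unary bracket. Indeed, for the pair $(T_M,0)$ with $\dim M>0$, both the Schouten bracket and the zero bracket have unary bracket $0$. By \eqref{eq:arity2}, they are not related by an isomorphism with identity first coefficient. What is proved in \cite{BCSX}, and above, is independence of the choices. The Fedosov and Dirac constructions yield the same structures $Q_j$ \cite[Propositions 4.9 and 4.18]{BCSX}; this separate comparison is not used in our proof.
\end{remark}

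\end{document}
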